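\documentclass[10pt]{article}
\usepackage[a4paper,textwidth=15.75cm,textheight=23.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\EG}{\mathbf{E}G}
\newcommand{\BG}{\mathbf{B}G}
\newcommand{\EGt}{\widetilde{\mathbf{E}}G}
\newcommand{\Et}{\widetilde{\mathrm{E}}G}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ul}[1]{\underline{\smash{#1}}}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
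\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{Bredon motivic cohomology of fields for finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Bredon motivic cohomology ring with $\Z/n$ coefficients for every finite abelian group, over every field containing $1/n$ and enough roots of unity. It is the homology of an explicit truncation of the Galois cochains with values in the cellular chains of representation spheres. For an arbitrary finite group, we find exactly the weights in which the Bredon motivic cohomology of the complex numbers is topological, is Borel, or is zero.

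\paragraph{Mathematics Subject Classification.} Primary: 14F42, 55P91. Secondary: 55N91, 19E15.
\end{abstract}

\tableofcontents

\section{Introduction}

Heller, Voineagu and {\O}stv{\ae}r \cite{HVO1,HVO2} defined a motivic version of Bredon cohomology for smooth varieties with an action of a finite group $G$. Its coefficient ring $H^{\star,\star}_G(k,\ul{\Z/n})$ is graded by a degree and a weight, both of which are virtual representations. In \cite{HVO3} they computed this ring for $G=C_2$, $k=\C$ and $n=2$, and passed by rigidity to algebraically closed fields of characteristic zero. For the same group and coefficients, Deng and Voineagu \cite{DV1,DV2} treated real closed fields. Voineagu \cite{Voi} obtained results for $C_2$ in small weights over more general fields.

In this paper we determine the ring for all finite abelian groups and all $n$, over any field which contains $1/n$ and a primitive root of unity of order the exponent of $G$. We also extend to all finite groups, with sharp boundaries, the topological, Borel and vanishing regions of weights found in \cite[Theorem 4.1]{HVO3}. The answer is built from small cellular complexes, which we describe first.

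\subsection{Cellular chains}\label{sub:chains}

Let $\Lambda=\Z/n$ with $n\geq2$, and let $k$ be a field in which $n|G|$ is invertible. Our double complexes are graded by pairs $(s,w)$. The horizontal differential lowers $s$, the vertical one lowers $w$, and homology refers to the total complex.

For each irreducible real representation $E$, choose a finite $G$-CW structure on $S^E$. Let $C(E)$ be the reduced cellular chain complex over $\Lambda$, placed in the row $w=0$. Define $C(\alpha)$ for $\alpha\in\mathrm{RO}(G)$ by taking tensor products. Here and below, a negative tensor power means a power of the dual.

Suppose that $G$ is abelian of exponent $e$ and that $\mu_e\subset k$. We fix an embedding $\mu_e\subset\C^\times$, so that a virtual $k$-representation $W$ has an underlying class $W_\R\in\mathrm{RO}(G)$. Let $\chi$ be a nontrivial character, and choose a generator $\zeta$ of its image $\mu_m$. In the group ring $\Lambda[\mu_m]$, on which $G$ acts through $\chi$, put $t=[\zeta]$ and $N=1+t+\dots+t^{m-1}$. Writing $\epsilon$ for the augmentation, we set
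\begin{equation}\label{eqn:Dchi}
D(\chi)=\Bigl(\ \underset{(1,1)}{\Lambda[\mu_m]}\xrightarrow{\ t-1\ }\underset{(1,0)}{\Lambda[\mu_m]}\xrightarrow{\ \epsilon\ }\underset{(0,0)}{\Lambda}\ \Bigr).
\end{equation}
The total complex is the usual cellular complex of $S^\chi$. We equip it with an action of $\Gal_k=\Gal(k^s/k)$. An element $\gamma$ acts on $\mu_{mn}$ by an exponent $1+m\,c(\gamma)$ with $c(\gamma)\in\Z/n$. We let it act by
\[
1+c(\gamma)N
\]
in bidegree $(1,1)$ and trivially elsewhere. This is an action by chain maps, since $N^2=mN$ and $(t-1)N=0$. For the trivial character, $D(1)$ is the Galois module $\mu_n$ in bidegree $(1,1)$.

For $V\in\mathrm{RO}(G)$ and $W=\sum_\chi w_\chi\chi$, define
\[
D(V,W)=C(V-W_\R)\otimes\bigotimes_\chi D(\chi)^{\otimes w_\chi},
\qquad
L(V,W)=C^\bullet\bigl(\Gal_k,D(V,W)^G\bigr).
\]
Here $C^\bullet$ denotes normalized continuous cochains, and a $j$-cochain with values in bidegree $(s,w)$ has bidegree $(s,w-j)$. Thus the Galois coboundary is part of the vertical differential. Finally, let $A(V,W)\subset L(V,W)$ be the vertical truncation
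\begin{equation}\label{eqn:A}
A_{s,w}=\begin{cases}
L_{s,w}&w>0,\\
\ker(L_{s,0}\to L_{s,-1})&w=0,\\
0&w<0.
\end{cases}
\end{equation}
Reordering factors and evaluating duals gives maps $D(V,W)\otimes D(V',W')\to D(V+V',W+W')$. Together with the cup product, they induce products on the complexes $A(V,W)$.

\subsection{The computation}

\begin{theorem}\label{thm:main}
Let $G$ be a finite abelian group of exponent $e$. Let $k$ be a field in which $ne$ is invertible and which contains $\mu_e$. There is an isomorphism of graded rings
\[
\bigoplus_{V,W}H^{V,W}_G(k,\ul{\Z/n})\ \cong\ \bigoplus_{V,W}H_0\bigl(A(V,W)\bigr).
\]
\end{theorem}

For the trivial group this is the norm residue theorem, which is an input to the proof. Over $\C$ the complexes $A(V,W)$ are finite subcomplexes of those computing the Bredon cohomology of a point. Every group and every product is therefore given by linear algebra over $\Z/n$. We do not give generators and relations in general. The weight zero part is the $\mathrm{RO}(G)$-graded cohomology of a point, which is already intricate for cyclic groups \cite{DH}.

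For cyclic groups the truncation has a description which involves no cells.

\begin{theorem}\label{thm:cyclic}
Let $G$ be a finite cyclic group, and let $E(W)=\tau_{\geq-1}(S^{W_\R}\wedge H\ul{\Z})$ be the Postnikov cover in genuine $G$-spectra. Then
\[
H^{V,W}_G(\C,\ul{\Z/n})\cong\pi_0^G\bigl(S^{V-W_\R}\wedge E(W)/n\bigr),
\]
and Betti realization is induced by $E(W)\to S^{W_\R}\wedge H\ul{\Z}$.
\end{theorem}

From this we obtain a presentation of the ring for $C_p$ in Corollary \ref{cor:Cp}. The case $p=2$ is the main theorem of \cite{HVO3}.

Theorem \ref{thm:main} also gives a K\"unneth formula for change of field (Corollary \ref{cor:kunneth}). Using work of Totaro \cite{Tot}, we show that this formula fails for some $p$-groups at every prime (Proposition \ref{prop:fails}). So a description of the same kind cannot hold for all finite groups. The following does hold for all of them. We write $\EG$ for the universal free motivic $G$-space.

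\begin{theorem}\label{thm:regions}
Let $G$ be any finite group, $k=\C$, and $W$ a virtual representation. Let $\mathcal P$ be the set of $p$-subgroups of $G$ for the primes $p\mid n$, including the trivial subgroup.
\begin{enumerate}
\item Betti realization $H^{\star,W}_G(G/K,\ul{\Z/n})\to H^\star_{\Br}(G/K,\ul{\Z/n})$ is an isomorphism for all $K\leq G$ if and only if $\dim W^P\geq0$ for all $P\in\mathcal P$.
\item The map $H^{\star,W}_G(G/K,\ul{\Z/n})\to H^{\star,W}_G(G/K\times\EG,\ul{\Z/n})$ is an isomorphism for all $K\leq G$ if and only if $\dim W^P\leq0$ for all nontrivial $P\in\mathcal P$.
\item $H^{\star,W}_G(G/K,\ul{\Z/n})=0$ for all $K\leq G$ if and only if $\dim W<0$ and $\dim W^P\leq0$ for all $P\in\mathcal P$.
\end{enumerate}
\end{theorem}

The calculations in \cite{HVO3,DV1} proceed by isotropy separation. For Theorem \ref{thm:main} we instead filter representation spheres by tori, whose motivic cohomology is a truncation of their \'etale cohomology. The construction \eqref{eqn:A} is an instance of Deligne's d\'ecalage \cite{Del}, and we control products through its interpretation by the Beilinson $t$-structure, as in \cite[Section 5]{BMS}. Theorem \ref{thm:regions} uses filtration by isotropy, as in \cite{GH,Bac}, and the principle that Betti realization is well behaved on effective torsion objects \cite{SV,Lev}. In related work, Allen and Piessevaux \cite{AP} give a topological model for $p$-complete cellular motivic $G$-spectra over $\C$, for abelian $G$, by means of equivariant cobordism.

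\medskip
\noindent{\bf Outline.}
Section \ref{sec:prelim} collects background. Theorem \ref{thm:main} is proved in Section \ref{sec:field}, cyclic groups are treated in Section \ref{sec:cyclic}, and arbitrary finite groups in Section \ref{sec:general}.

\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item[$\cdot$] Schemes are quasi-projective. Stabilizers are those of geometric points.
\item[$\cdot$] Derived categories are stable $\infty$-categories, with homological truncations $\tau_{\geq i}$. We write $\map$ for the mapping complex and $\Gamma(M)=\map(\Lambda,M)$, where $\Lambda$ also denotes the unit.
\item[$\cdot$] $\rho$ is the regular representation, and $\Gm(\chi)=\A(\chi)\setminus0$.
\item[$\cdot$] A star $\star$ denotes a grading by virtual representations.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

In this section $G$ is any finite group.

\subsection{Equivariant motives}

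Equivariant correspondences between smooth $G$-schemes are the groups $\Cor(X,Y)^G$. Let $\DM^{G,\eff}$ be the localization of the derived category of $\Lambda$-linear presheaves with equivariant transfers at the equivariant Nisnevich squares and the projections $X\times\A^1\to X$. Equivariant Nisnevich sheafification and cohomology are compatible with transfers \cite[Section 4]{HVO1}, so this localization can be computed after forgetting transfers.

Write $M(X)$ for the motive of $X$. For a representation $W$, let $T^W$ be the cofiber of $M(\A(W)\setminus0)\to\Lambda$, and put $T=T^1=\Lambda(1)[2]$. Define $\DM^G=\DM^{G,\eff}[(T^\rho)^{-1}]$. For the trivial group we write $\DM$.

Bachmann \cite[Theorem 1.1]{Bac} proves that, when $|G|$ is invertible, the stable equivariant motivic homotopy category is obtained from motivic $G$-spaces with finite \'etale transfers by inverting $T$ alone. A span with finite \'etale left leg defines a finite correspondence, compatibly with composition and products. Hence $T^\rho$ is invertible in $\DM^{G,\eff}[T^{-1}]$, and this category is $\DM^G$. For compact effective objects we thus have
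\begin{equation}\label{eqn:stab}
\map_{\DM^G}(M,M')=\colim_r\ \map_{\DM^{G,\eff}}(M(r),M'(r)).
\end{equation}
The trivial action functor $\DM\to\DM^G$ has a right adjoint $M\mapsto M^G$, and $\Gamma(M)=\Gamma(M^G)$.

Call a smooth $G$-scheme $X$ \emph{uniform} if $X\to X/G$ is \'etale. Equivalently, $X$ is a disjoint union of schemes $G\times_{G'}Y$, where a normal subgroup $H$ of $G'$ acts trivially on $Y$ and $G'/H$ acts freely. These are the gerbes of \cite{Bac}.

\begin{lemma}\label{lem:uniform}
Let $X$ be uniform.
\begin{enumerate}
\item The transposed graph of $X\to X/G$ induces an equivalence $M(X/G)\simeq M(X)^G$.
\item Pullback gives $\map_{\DM}(M(X/G),\Lambda(b))\simeq\map_{\DM^G}(M(X),\Lambda(b))$ for all $b\in\Z$. For $b\geq0$ the same holds in the effective categories.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the functor $\iota:\Sm_{X/G}\to\Sm^G_k$ given by $\iota S=S\times_{X/G}X$. It preserves Nisnevich squares and products with $\A^1$. An equivariant Nisnevich cover $U\to\iota S$ is refined by the open and closed subscheme $U'\subset U$ on which stabilizers are preserved. We have $U'=\iota(U'/G)$, and $U'/G\to S$ is a Nisnevich cover. So restriction of presheaves along $\iota$ commutes with Nisnevich localization and with the singular construction. It therefore commutes with motivic localization.

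If $S$ and $Y$ have trivial action, \'etale descent for cycles gives
\[
\Cor(S,X)^G=\Cor(S,X/G),\qquad \Cor(\iota S,Y)^G=\Cor(S,Y),
\]
where $S$ is smooth over $X/G$ in the second formula. The first formula, and the preceding paragraph applied to $\spec k$, give (1) in the effective category. The second gives the effective form of (2). These arguments also apply to $X\times\Gm^r$, so the stable statements follow from \eqref{eqn:stab}.
\end{proof}

\subsection{Bredon motivic cohomology}

A finite $G$-set is a smooth $G$-scheme, and equivariant correspondences between finite $G$-sets are the maps of permutation modules. Let $\cA$ be the derived category of $\Lambda$-linear presheaves on finitely generated permutation $\Lambda[G]$-modules. These presheaves are the cohomological Mackey functors, and $\cA$ is the category of $H\ul\Lambda$-modules in genuine $G$-spectra. The complex $C(\alpha)$ is the invertible object $S^\alpha\wedge H\ul\Lambda$. There is a symmetric monoidal functor $\cA\to\DM^G$, which we omit from the notation.

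\begin{definition}
Suppose that $G$ and $k$ are as in Theorem \ref{thm:main}, or that $k\supset\C$. Put
\[
S^{V,W}=C(V-W_\R)\otimes T^W,\qquad H^{V,W}_G(X,\ul\Lambda)=\Hom_{\DM^G}(M(X),S^{V,W}).
\]
\end{definition}

This is the theory represented by the spectrum $(\Lambda_{tr,G}(T^{r\rho}))_r$. For $G=C_2$ it is the theory of \cite{HVO2,HVO3}, with the same indexing.

As usual, we regard $S^{V,W}$ as an ordered tensor product of spheres of irreducible representations and their duals. The ring structure uses equivalences
\begin{equation}\label{eqn:prod}
S^{V,W}\otimes S^{V',W'}\to S^{V+V',W+W'}
\end{equation}
composed of symmetries, evaluation maps and signs; see \cite{Dug}. We use the same recipe for the products on $D(V,W)$. Any choice of conventions is then allowed.

\subsection{\'Etale and Betti realization}

Let $\mathrm D(\Gal_k)$ be the derived category of discrete $\Lambda[\Gal_k]$-modules. By rigidity \cite[Section 4.5]{CD}, \'etale sheafification gives a symmetric monoidal functor
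\[
r:\DM\to\mathrm D(\Gal_k).
\]
It preserves colimits and satisfies descent for \'etale covers. It sends $M(Y)$ to the Suslin complex $\Cor(\Delta^\bullet_{k^s},Y)\otimes\Lambda$, and $\Lambda(1)$ to $\mu_n$. The norm residue theorem of Rost and Voevodsky, in its Beilinson--Lichtenbaum form \cite{Voe}, says that $r$ induces
\begin{equation}\label{eqn:BL}
\Gamma(\Lambda(i)[i])\xrightarrow{\ \simeq\ }\tau_{\geq0}\,R\Gamma(\Gal_k,\mu_n^{\otimes i}[i])\qquad(i\in\Z).
\end{equation}
Both sides vanish for $i<0$. As $n$ is invertible in $k$, there is no need to assume that $k$ is perfect \cite{Sus}.

Now let $k=\C$. An effective correspondence from a smooth scheme defines a morphism to a symmetric power \cite[Section 6]{SV}. So correspondences act continuously on the free topological abelian groups $\Z[X(\C)]$, and
\[
X\longmapsto\bigl(H\mapsto\mathrm{Sing}_\bullet(\Z[X(\C)]^H)\otimes\Lambda\bigr)
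\]
is a lax symmetric monoidal functor from equivariant correspondences to $\cA$. By the equivariant Dold--Thom theorem \cite{LF}, its value is $X(\C)_+\wedge H\ul\Lambda$. It is therefore symmetric monoidal and extends to the Betti realization $\Re:\DM^G\to\cA$, with $\Re(T^W)=C(W_\R)$. This construction also works with integer coefficients.

\begin{lemma}\label{lem:betti}
If $k=\C$ and $X$ is uniform, the maps $\Re(M(X)^G)\to\Gamma(\Re\,M(X))$ and $\Gamma(M(X))\to\Gamma(\Re\,M(X))$ are equivalences.
\end{lemma}

\begin{proof}
Summation over fibers identifies $\Z[(X/G)(\C)]$ with $\Z[X(\C)]^G$. With Lemma \ref{lem:uniform}(1), this proves the first claim and reduces the second to the trivial group. There it is the theorem that Suslin homology and singular homology agree with finite coefficients \cite[Theorem 8.3]{SV}.
\end{proof}

\section{Bredon motivic cohomology of a field}\label{sec:field}

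Throughout this section $G$ and $k$ are as in Theorem \ref{thm:main}.

\subsection{Motives of tori}

Call a motive \emph{toral} if it is a finite direct sum of objects
\[
M(G/H\times\Theta)(j)[j],\qquad \Theta=\Gm(\chi_1)\times\dots\times\Gm(\chi_l),\quad j\in\Z,\ l\geq0.
\]

\begin{lemma}\label{lem:toral}
Toral motives are dualizable, and they are closed under tensor products and duals. If $M$ is toral, then $M^G$ is a finite sum of motives $\Lambda(i)[i]$ with $i\in\Z$.
\end{lemma}

\begin{proof}
Closure under tensor products is clear, and $M(G/H)$ is self-dual. Let $X=\Gm(\chi)$. Dualizing the triangle $M(X)\to\Lambda\to T^\chi$ gives $M(X)^\vee\simeq M(X)\otimes T^{-\chi}[1]$. The equivariant line bundle $X\times\A(\chi)$ over $X$ is trivial, so $M(X)\otimes T^\chi\simeq M(X)\otimes T$. Hence $M(X)^\vee\simeq M(X)(-1)[-1]$ is toral.

Finally, $G/H\times\Theta$ is uniform and its quotient is the split torus $\Theta/H$. The last claim follows from Lemma \ref{lem:uniform}(1).
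\end{proof}

Let $\cA_k=\cA\otimes_\Lambda\mathrm D(\Gal_k)$ be the derived category of cohomological Mackey functors with values in discrete Galois modules. The symmetric monoidal functor $\cA\otimes_\Lambda\DM\to\DM^G$ preserves compact objects. Its right adjoint is thus lax symmetric monoidal and preserves colimits. Composing this adjoint with $r$ gives a functor
\[
R:\DM^G\to\cA_k,\qquad R(M)(Q)=r\bigl((Q^\vee\otimes M)^G\bigr),
\]
where $Q$ runs over permutation modules. The map $\Gamma(M)\to\Gamma(RM)$ is the ordinary \'etale realization map for $M^G$. By Lemma \ref{lem:toral} and \eqref{eqn:BL},
\begin{equation}\label{eqn:cover}
\Gamma(M)\xrightarrow{\ \simeq\ }\tau_{\geq0}\Gamma(RM)\qquad\text{for toral }M.
\end{equation}

\begin{lemma}\label{lem:monoidal}
The functor $R$ is symmetric monoidal on the thick subcategory generated by toral motives.
\end{lemma}

\begin{proof}
It preserves the unit, by Lemma \ref{lem:uniform}(1) for finite $G$-sets. By the projection formula for dualizable objects, the map
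\[
\kappa_{M,M'}:RM\otimes RM'\to R(M\otimes M')
\]
is an equivalence for all $M'$ when $M=Q(i)$ is a twist of a permutation module. The same then holds for $M$ in the localizing subcategory generated by such twists.

It suffices to treat $M=M(X)$ and $M'=M(X')$, with $X$ and $X'$ of the form $G/H\times\Theta$. All points of $X$ have the same stabilizer $K$. Let $\check C$ be the colimit of the simplicial object $\Lambda[(G/K)^{\bullet+1}]$. The $G$-scheme $G/K\times X$ is isomorphic to the product of $G/K$ and $X$ with the trivial action. Hence $\check C\otimes M(X)$ lies in the localizing subcategory above, and $\kappa_{\check C\otimes M,M'}$ is an equivalence.

It remains to see that $R(\check C\otimes M(Y))\to RM(Y)$ is an equivalence for $Y=X$ and $Y=X\times X'$. In both cases all points of $Y$ have the same stabilizer, and it is contained in $K$. By Lemma \ref{lem:uniform}(1), the value of this map at $\Lambda[G/H']$ is obtained by applying $r$ to the augmented \v Cech nerve of the \'etale cover
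\[
(G/K\times Y)/H'\to Y/H'.
\]
It is an equivalence by \'etale descent.
\end{proof}

Let $Z(\chi)=(\Lambda[\mu_m]\xrightarrow{t-1}\Lambda[\mu_m])$, in degrees $1$ and $0$, be the column $s=1$ of \eqref{eqn:Dchi} with its Galois action.

\begin{lemma}\label{lem:circle}
For $\chi\neq1$ there is an equivalence $Z(\chi)\simeq RM(\Gm(\chi))$ in $\cA_k$, compatible with the augmentations to $\Lambda$.
\end{lemma}

\begin{proof}
Put $X=\Gm(\chi)$, and let $\mathcal S$ be the complex of Mackey functors $H\mapsto\Cor(\Delta^\bullet_{k^s},X)^H$. By Lemma \ref{lem:uniform}(1), $RM(X)$ is represented by $\mathcal S/n$. The complex $\mathcal S(H)$ is the Suslin complex of $X/H\cong\Gm$. Its homology is $\Z\oplus(k^s)^\times$ in degree zero, the class of a cycle $\sum a_i[x_i]$ being $(\sum a_i,\prod x_i^{a_i})$ \cite[Lecture 4]{MVW}. Let $F=\mathcal S_0$, and let $F'\subset F$ be the subfunctor of boundaries. All groups involved in $\mathcal S$ and $F'$ are torsion free, so
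\[
RM(X)\simeq(F'/n\to F/n).
\]

Let $K=\ker\chi$. Choose a primitive $mn$-th root of unity $\eta$ with $\eta^n=\zeta$. The cycle
\[
z=[\zeta]-[1]-n([\eta]-[1])
\]
lies in $F'(K)$, and its image in $F(K)/n$ is $(t-1)[1]$. By the Yoneda lemma, the elements $z$ and $[1]$ define a map of augmented complexes
\[
\phi:Z(\chi)\to(F'/n\to F/n).
\]

Let $\gamma\in\Gal_k$ and $c=c(\gamma)$. Since $Nz=-n(N[\eta]-N[1])$, we have
\[
\gamma z-(1+cN)z=-n\Bigl([\gamma\eta]-[\eta]-c\,(N[\eta]-N[1])\Bigr).
\]
The cycle in parentheses has degree zero and product $\eta^{mc}\eta^{-mc}=1$, so it lies in $F'(K)$. Thus $\phi$ is Galois equivariant.

At a subgroup $H$, both complexes have $H_0=\Lambda$, generated by the orbit sum of $[1]$. The groups $H_1$ are $\Lambda\cdot N$ and $\mu_n$. For both complexes, restriction to the trivial subgroup is bijective on $H_1$. For the second one, this holds because the pullback of $[x]-[1]$ along a power map $\Gm\to\Gm$ again has product $x$. At the trivial subgroup, $\phi(N)=Nz$ corresponds to $\eta^{-m}$, which generates $\mu_n$. Hence $\phi$ is a quasi-isomorphism.
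\end{proof}

\subsection{The ring}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use objects with a finite increasing filtration $F_s$, with the usual tensor product of filtrations. Write $M\langle s\rangle$ for the filtered object which is zero below $s$ and equal to $M$ from $s$ on. Call a filtered motive $M$ \emph{good} if $(\gr_sM)[-s]$ is toral for each $s$. By Lemma \ref{lem:toral}, good filtered motives are dualizable and are closed under duals and tensor products.

Filter $C(E)$ by skeleta and $T$ as $T\langle1\rangle$. For $\chi\ne1$, filter $T^\chi$ as the cofiber of
\[
M(\Gm(\chi))\langle1\rangle\to\Lambda\langle0\rangle.
\]
These filtrations are good, so they induce a good filtration on each $S^{V,W}$. Symmetries and evaluations are filtered maps. Hence so are the products \eqref{eqn:prod}, although they need not be filtered equivalences.

By Lemmas \ref{lem:monoidal} and \ref{lem:circle}, $R(S^{V,W})$ is the complex $D(V,W)$, filtered by the index $s$. This identification is the tensor product of the identifications for the basic spheres and their duals, so it respects products. Continuous cochains with the cup product compute $R\Gamma(\Gal_k,-)$ as a lax monoidal functor. We obtain maps in the filtered derived category of $\Lambda$-modules
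\begin{equation}\label{eqn:two}
\Gamma(S^{V,W})\longrightarrow L(V,W)\longleftarrow A(V,W),
\end{equation}
both compatible with products.

Say that a filtered complex is \emph{connective} if each $\gr_s$ has homology in degrees $\geq s$, and \emph{negative} if each $\gr_s$ has homology in degrees $<s$. Then
\begin{equation}\label{eqn:orth}
\Hom(X,Y)=\Hom(X,Y[-1])=0\qquad\text{for $X$ connective and $Y$ negative.}
\end{equation}
Indeed, $X$ is a finite extension of objects $B\langle s\rangle$ with $B$ in degrees $\geq s$. We have $\map(B\langle s\rangle,Y)=\map(B,F_sY)$, and $F_sY$ has homology in degrees $<s$.

Both maps in \eqref{eqn:two} have connective source and negative cofiber. For the left one this is \eqref{eqn:cover}, applied to the toral motives $(\gr_sS^{V,W})[-s]$. For the right one it is the definition \eqref{eqn:A}. By \eqref{eqn:orth}, a map from a connective object to $L(V,W)$ lifts uniquely up to homotopy through either of them. This gives a unique equivalence
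\[
\Gamma(S^{V,W})\simeq A(V,W)
\]
over $L(V,W)$.

The derived tensor product $\Gamma(S^{V,W})\otimes\Gamma(S^{V',W'})$ is connective. Its two maps to $A(V+V',W+W')$, given by the two products, agree after composition to $L(V+V',W+W')$. They therefore agree. Forgetting the filtrations and taking $H_0$ proves the theorem.
\end{proof}

\begin{remark}\label{rem:betti}
For $k=\C$ we may use $\Re$ in place of $R$ in this proof. It is symmetric monoidal, it sends $M(\Gm(\chi))$ to the cellular complex $Z(\chi)$ of the unit circle, and it satisfies \eqref{eqn:cover} by Lemma \ref{lem:betti}. Under the resulting isomorphism, Betti realization is induced by the inclusion $A(V,W)\subset D(V,W)^G$.
\end{remark}

\begin{corollary}\label{cor:kunneth}
If $k$ is separably closed, of any characteristic prime to $ne$, then $H^{\star,\star}_G(k,\ul{\Z/n})\cong H^{\star,\star}_G(\C,\ul{\Z/n})$ as rings. If $n=p$ is prime and $k$ is any field as above containing $\mu_{pe}$, there is a ring map $H^{\star,\star}_G(\C,\ul{\Z/p})\to H^{\star,\star}_G(k,\ul{\Z/p})$ for which multiplication gives an isomorphism
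\[
K^M_*(k)/p\ \otimes\ H^{\star,\star}_G(\C,\ul{\Z/p})\xrightarrow{\ \cong\ }H^{\star,\star}_G(k,\ul{\Z/p}).
\]
Here $K^M_j(k)/p$ has degree $(j,j)$. For $k\supset\C$ the ring map is base change.
\end{corollary}

\begin{proof}
The first claim is immediate. If $\mu_{pe}\subset k$, the Galois action on $D(V,W)$ is trivial, and the inclusion of $0$-cochains gives the ring map. For $k\supset\C$ it is base change, because the construction is natural in the field. Choosing cocycle representatives gives a quasi-isomorphism $\bigoplus_j(K^M_j(k)/p)[-j]\to C^\bullet(\Gal_k,\Z/p)$. Tensoring with $D(V,W)^G$ and truncating each column gives
\[
\bigoplus_jK^M_j(k)/p\otimes A_\C(V-j,W-j)\xrightarrow{\ \simeq\ }A_k(V,W),
\]
where the subscripts indicate the field. On $H_0$ this is the product map.
\end{proof}

\section{Bredon motivic cohomology of \texorpdfstring{$\C$}{C} for cyclic groups}\label{sec:cyclic}

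In this section $G$ is cyclic and $k=\C$. As there is no Galois action, the complexes of Section \ref{sub:chains} are defined over $\Z$. We now use $D(\chi)$ and $Z(\chi)$ for these integral forms, and put $D(W)=\bigotimes_\chi D(\chi)^{\otimes w_\chi}$. For a subgroup $H$ and a double complex $D$ of permutation modules, let $h_{s,w}(D)$ be the horizontal homology of the vertical homology of $D^H$.

\begin{lemma}\label{lem:lines}
For every $H\leq G$, the group $h_{s,w}(D(W))$ vanishes unless $s\in\{w-1,w\}$.
\end{lemma}

\begin{proof}
After localizing at a prime $p$, the $H$-invariants are a retract of the invariants of a Sylow subgroup. So we may assume that $H$ is a cyclic $p$-group. The kernels of characters on $H$ are then totally ordered. Factors $D(1)^{\pm1}$ only shift by $\pm(1,1)$, and we ignore them. We add the other factors one at a time, in order of decreasing kernel on $H$.

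Let $D'$ be the product formed so far, of virtual dimension $d$, and let $D(\chi)^{\pm1}$ be the next factor. Each character $\psi$ occurring in $D'$ is a power of $\chi$ on $H$. So for the unit circles there is an $H$-homeomorphism $S(\chi)\times S(\psi)\cong S(\chi)\times S^1$ over $S(\chi)$. In the homotopy category $\mathcal K$ of complexes of permutation $H$-modules, the projection $Z(\chi)\otimes Z(\psi)\to Z(\chi)$ is therefore a split epimorphism with kernel $Z(\chi)[1]$.

View a double complex as a horizontal complex of objects of $\mathcal K$, and place $Z(\chi)$ in the column $s=0$. The groups $h_{s,w}$ depend only on the homotopy type of this horizontal complex. We have shown that $Z(\chi)\otimes D(\psi)$ is homotopy equivalent to $Z(\chi)$ shifted by $(1,1)$. Dualizing and using $Z(\chi)^\vee\cong Z(\chi)[-1]$, we see that $Z(\chi)\otimes D(\psi)^\vee$ is homotopy equivalent to $Z(\chi)$ shifted by $(-1,-1)$. It follows that $h(Z(\chi)\otimes D')$ consists of a copy of $\Z$ in each of the bidegrees $(d,d)$ and $(d,d+1)$.

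The complex $D(\chi)^\vee\otimes D'$ is an extension of $D'$ by $Z(\chi)\otimes D'$ shifted by $(-1,-1)$. The extension splits in each column, so it gives a long exact sequence for $h$. The new contributions lie in bidegrees $(d-1,d-1)$ and $(d-1,d)$, which are allowed.

Similarly, $D(\chi)\otimes D'$ is an extension of $Z(\chi)\otimes D'$, shifted by $(1,0)$, by $D'$. The new contributions lie in bidegrees $(d+1,d+1)$ and $(d+1,d)$. By induction, $h_{d+1,d}(D(\chi)\otimes D')$ embeds in $\Z$. Rationally, each factor $D(\psi)$ is homotopy equivalent, in the sense above, to $\mathbb Q$ in bidegree $(1,1)$. So $h_{d+1,d}(D(\chi)\otimes D')$ is also torsion, and it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
The total complex of the Mackey functors $\ul D:H\mapsto D(W)^H$ is $S^{W_\R}\wedge H\ul\Z$. Let $\ul A\subset\ul D$ be the vertical truncation, defined as in \eqref{eqn:A}. By Lemma \ref{lem:lines}, row $w$ contributes homology only in total degrees $2w-1$ and $2w$. Thus $\ul A$ has homology in degrees $\geq-1$, and $\ul D/\ul A$ has homology in degrees $\leq-2$. This shows that $\ul A\simeq E(W)$.

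Each column of $D(W)^H$ is a sum of shifts of cellular complexes of tori $(\prod_iS(\chi_i))/H$. Its terms and its homology are free abelian groups, so vertical truncation commutes with reduction modulo $n$. Since $C(V-W_\R)$ lies in the row $w=0$, we obtain $A(V,W)$ by evaluating $\ul A/n$ on $C(V-W_\R)^\vee$. Now apply Theorem \ref{thm:main} and Remark \ref{rem:betti}.
\end{proof}

Let $G=C_p$ and $n=p$, and fix a faithful character $\lambda$. Write $\MM=H^\star_{\Br}(\mathrm{pt},\ul{\Z/p})$. It contains the Euler class $a$ of degree $\lambda_\R$ and the orientation class $u$ of degree $\lambda_\R-2$. Let $\Et=S^{\infty\lambda}$ and $B=\widetilde H^\star_{\Br}(\Et,\ul{\Z/p})$. Let $B_i\subset B$ be the part in degrees $V$ with $\dim V^G\leq2i+1$. Note that $B_0=0$.

\begin{corollary}\label{cor:Cp}
There is an isomorphism of $\MM$-algebras
\[
\bigoplus_{b,q\in\Z}H^{\star,b+q\lambda}_{C_p}(\C,\ul{\Z/p})\cong
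\MM[\xi,\tau_\lambda,\mu]/(\xi\mu-u)\ \oplus\ \bigoplus_{i,j\geq1}B_i\Bigl\{\frac{\mu^i}{\tau_\lambda^j}\Bigr\},
\]
where $|\xi|=(\lambda_\R-2,\lambda-1)$, $|\tau_\lambda|=(0,\lambda)$ and $|\mu|=(0,1-\lambda)$. On the second summand, $\mu$ acts by $B_i\subset B_{i+1}$ and $\xi$ acts by $u:B_i\to B_{i-1}$. The class $\tau_\lambda$ acts by the identity of $B_i$ if $j\geq2$, and by $B_i\subset B\to\MM$ if $j=1$. Products within the second summand vanish. The full ring is obtained by adjoining a unit of degree $(0,\lambda'-\lambda)$ for each faithful $\lambda'\neq\lambda$.
\end{corollary}

\begin{proof}
We identify $E(W)$ for $W=b+q\lambda$. If $b\geq0$ and $b+q\geq0$, then $S^{W_\R}\wedge H\ul\Z$ is connective, so $\Re$ is an isomorphism. Let $\mu$ and $\tau_\lambda$ be the classes with realization $1$. The same argument in the weights $\pm(\lambda'-\lambda)$ gives the units.

Suppose that $b<0\leq b+q$. The groups $\pi_*^G(S^{q\lambda}\wedge H\ul\Z)$ are $\Z/p$ in degrees $0,2,\dots,2q-2$ and $\Z$ in degree $2q$, generated by monomials in $a$ and $u$. Hence $u^{-b}$ identifies $S^{(b+q)\lambda}\wedge H\ul\Z$ with $E(W)$. The weight $W$ part is thus a free $\MM$-module on a class with realization $u^{-b}$. This defines $\xi$. Comparing realizations shows that $\xi\mu=u$, and that the generators in the two cases so far are $\mu^b\tau_\lambda^{b+q}$ and $\xi^{-b}\tau_\lambda^{b+q}$. This gives the first summand.

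Suppose that $b+q<0$. The Borel completion of $S^{W_\R}\wedge H\ul\Z$ has homotopy in degrees $\leq-2$, so
\[
E(W)\simeq\tau_{\geq-1}\Sigma^{2b}F(\Et,H\ul\Z).
\]
The integer graded cohomology of $\Et$ with coefficients $\ul\Z$ is $\widetilde H^*(\Sigma\mathrm BC_p,\Z)$, which is $\Z/p$ in degrees $3,5,7,\dots$. The truncation keeps the degrees $\leq2b+1$. So the weight $W$ part vanishes for $b\leq0$, and maps isomorphically onto $B_b\subset B$ for $b\geq1$.

In these weights the motivic cohomology of the point equals that of the topological space $\Et$, and the map to $B$ is Betti realization for $\Et$. It is therefore linear over the whole ring, acting on $B$ through $\Re$. This gives the actions of $\mu$, $\xi$ and $\tau_\lambda$. Finally, the realization of a class in the second summand has a degree $V$ with $\dim V^G\geq2$. It is killed by a power of $a$, since the geometric fixed points of $H\ul{\Z/p}$ are connective. As $a$ acts invertibly on $B$, such a class acts by zero on $B$.
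\end{proof}

For $p=2$ we have $\lambda_\R=2\sigma$, and our $u$ is the class called $u^2$ in \cite{HVO3}. The corollary then recovers \cite[Theorem 4.7]{HVO3}, whose notation we have followed.

\section{Bredon motivic cohomology of \texorpdfstring{$\C$}{C} for finite groups}\label{sec:general}

Now $G$ is any finite group and $k\supset\C$. The space $\EG$ is the colimit of the free loci $U_r\subset\A(r\rho)$. We write $\EGt$ for the cofiber of $M(\EG)\to\Lambda$. If $G$ acts freely on $X$, then $\EGt\otimes M(X)=0$ \cite[Section 3]{GH}.

\subsection{Effectivity and vanishing}

Let $\cE\subset\DM^G$ be the localizing subcategory generated by the motives of smooth $G$-schemes. These subcategories are closed under tensor products and under induction from subgroups. Let $o(X)$ be the largest order of a stabilizer on $X$, with $o(\emptyset)=0$.

\begin{lemma}\label{lem:devissage}
In $\DM^{G,\eff}$, the motive $M(X)$ lies in the thick subcategory generated by the motives of uniform schemes each of whose stabilizers fixes a point of $X$.
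\end{lemma}

\begin{proof}
Induct on $o(X)$. The points with stabilizer of order $o(X)$ form a smooth uniform closed subscheme $Y$. Let $\nu$ be its normal bundle. By equivariant purity \cite[Theorem 3.23]{Hoy}, the maps $M(X\setminus Y)\to M(X)$ and $M(\nu\setminus0)\to M(Y)$ have the same cofiber. Both $X\setminus Y$ and $\nu\setminus0$ have smaller $o$.
\end{proof}

\begin{lemma}\label{lem:effective}
If $\dim W^H\geq0$ for all $H$ with $X^H\neq\emptyset$, then $M(X)\otimes T^W\in\cE$. If this inequality is assumed only for $H\neq1$, then $\EGt\otimes M(X)\otimes T^W\in\cE$.
\end{lemma}

\begin{proof}
We induct on $o(X)$, for all groups at once. By Lemma \ref{lem:devissage} and induction from subgroups, we may assume that a normal subgroup $H$ acts trivially on $X$ and that $G/H$ acts freely. Write $W=W^H+W_1-W_2$, with representations $W_i$ satisfying $W_i^H=0$. There is a triangle
\[
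M\bigl(X\times(\A(W_2)\setminus0)\bigr)\otimes T^W\to M(X)\otimes T^W\to M(X)\otimes T^{W^H}\otimes T^{W_1}.
\]
The first term is in $\cE$ by induction. Representations of $G/H$ define vector bundles on $X/G$, which are trivial on a finite open cover. By Mayer--Vietoris, $M(X)\otimes T^{W^H}$ is built from objects $M(X')\otimes T^{\dim W^H}$ with $X'\subset X$ open. So the third term is in $\cE$ as well.

For the second claim, tensor the triangle with $\EGt$. The same argument applies if $H\neq1$, and $\EGt\otimes M(X)=0$ if $H=1$.
\end{proof}

\begin{proposition}\label{prop:vanish}
Let $X$ be a smooth $G$-scheme.
\begin{enumerate}
\item If $\dim W^H\leq0$ for all $H\neq1$ with $X^H\neq\emptyset$, then $\map(\EGt\otimes M(X),T^W)=0$.
\item If $\dim W<0$, then $\map(M(\EG),T^W)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The unit presheaf $Y\mapsto\Lambda^{\pi_0(Y/G)}$ is $\A^1$-invariant and additive, and it inverts dense open immersions. It is therefore motivically local, and computes $\map(M(Y),\Lambda)$ in the effective category. The effective and stable mapping complexes agree for uniform $Y$, by Lemma \ref{lem:uniform}(2) and ordinary cancellation. By Lemma \ref{lem:devissage} they agree for all $Y$.

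Since $Y\times U_1$ is dense in $Y\times\A(\rho)$, it follows that
\[
\map(M,\Lambda)\simeq\map(M\otimes M(U_1),\Lambda)\qquad\text{for all }M\in\cE.
\]
In (1), the motive $M=\EGt\otimes M(X)\otimes T^{-W}$ is in $\cE$ by Lemma \ref{lem:effective}, and $M\otimes M(U_1)=0$.

For (2), Mayer--Vietoris builds $M(U_r)\otimes T^{-W}$ from objects $M(X')\otimes T^{-\dim W}$ with $X'$ free. By Lemma \ref{lem:uniform}(2), maps from these to $\Lambda$ are given by ordinary motivic cohomology in negative weight, which vanishes.
\end{proof}

The next calculation shows that the bound in (1) is sharp.

\begin{lemma}\label{lem:nonzero}
Let $k=\C$ and $\Lambda=\Z/p$. Let $G$ be a nontrivial $p$-group and $d\geq1$. Let $U$ be the sum of $d+1$ copies of each nontrivial character $G\to\mu_p$. Then $\map(T^U,\Lambda(d))\neq0$.
\end{lemma}

\begin{proof}
Write $U=\sum_{j\in I}\chi_j$ and put $\Theta_J=\prod_{j\in J}\Gm(\chi_j)$ for $J\subset I$. Then $T^U$ is the total cofiber of the cube $J\mapsto M(\Theta_J)$. Each $\Theta_J$ is uniform, and $\Theta_J/G$ is a split torus. By Lemma \ref{lem:uniform}(2), Betti realization identifies $\map(M(\Theta_J),\Lambda(d))$ with the truncation of the singular cochains of $\Theta_J/G$ to cohomological degrees $\leq d$. Tori have torsion free cohomology, so
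\[
\map(T^U,\Lambda(d))\simeq Y/p,\qquad Y=\operatorname{tfib}_{J\subset I}\ \tau^{\leq d}C^*\bigl((\Theta_J/G)(\C),\Z\bigr).
\]
We show that the cohomology of $Y$ is a nonzero finite $p$-group, by computing the alternating sum $\ell(Y)$ of the lengths of its cohomology groups.

Let $\Omega=\Hom(G,\mu_p)$, a vector space of dimension $\delta\geq1$ over $\Z/p$. The character lattice of $\Theta_J/G$ is $X_J=\ker(\Z^J\to\Omega)$. It has index $p^{\mathrm{rk}(J)}$ in $\Z^J$, where $\mathrm{rk}(J)$ is the dimension of the span of the $\chi_j$, $j\in J$. The termwise Postnikov filtration of $Y$ has quotients $Y_i[-i]$ for $0\leq i\leq d$, where $Y_i$ is the cochain complex
\[
Y_i^s=\bigoplus_{|J|=s}{\textstyle\bigwedge^i}X_J.
\]
The corresponding complex with $\Z^J$ in place of $X_J$ is acyclic. Indeed, it is a direct sum, over the subsets $J_0$ with $i$ elements, of shifted augmented cochain complexes of the nonempty simplices on $I\setminus J_0$. So $Y_0$ is acyclic, and each $Y_i$ has finite $p$-primary cohomology.

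For $i\geq1$, the length of $\bigwedge^i\Z^J/\bigwedge^iX_J$ is $\mathrm{rk}(J)f_i(|J|)$, where $f_i(x)=\binom{x-1}{i-1}$ is a polynomial of degree $i-1$. Hence
\[
\ell(Y_i)=-\sum_{J\subset I}(-1)^{|J|}\,\mathrm{rk}(J)\,f_i(|J|).
\]
Define integers $g(\Omega')$ for subspaces $\Omega'\subset\Omega$ by $\dim\Omega'=\sum_{\Omega''\supset\Omega'}g(\Omega'')$. With $I(\Omega')=\{j:\chi_j\in\Omega'\}$, we get
\[
\ell(Y_i)=-\sum_{\Omega'}g(\Omega')\sum_{J\subset I(\Omega')}(-1)^{|J|}f_i(|J|).
\]
For $\Omega'\neq0$ the inner sum is a finite difference of $f_i$ of order $|I(\Omega')|>d$, so it vanishes. For $\Omega'=0$ it is $f_i(0)=(-1)^{i-1}$. Thus $\ell(Y_i)=(-1)^ig(0)$, and $\ell(Y)=d\,g(0)$.

By M\"obius inversion, $g(0)=\sum_{\Omega'}\mu(0,\Omega')\dim\Omega'$. The characteristic polynomial of the subspace lattice is
\[
\sum_{\Omega'}\mu(0,\Omega')\,x^{\delta-\dim\Omega'}=\prod_{j=0}^{\delta-1}(x-p^j).
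\]
Differentiating at $x=1$ gives $g(0)=-\prod_{j=1}^{\delta-1}(1-p^j)\neq0$. So $\ell(Y)\neq0$, and $Y/p\neq0$.
\end{proof}

\subsection{The three regions}

\begin{proof}[Proof of Theorem \ref{thm:regions}]
Since $C(V-W_\R)$ is a finite complex of permutation modules, it suffices to consider all subgroups $K$ and the degrees $V\in W_\R+\Z$. Each cohomological condition says that the reduction modulo $n$ of an integral complex is zero. We may therefore replace $n$ by each of its prime divisors $p$. Then $\Lambda[G/K]$ is a retract of $\Lambda[G/P]$ for a Sylow $p$-subgroup $P$ of $K$. So only the $p$-subgroups matter, and we may restrict the action to them.

(1) By Lemmas \ref{lem:betti} and \ref{lem:devissage}, the map $\Gamma(M)\to\Gamma(\Re\,M)$ is an equivalence for all $M\in\cE$. Lemma \ref{lem:effective} then shows that the condition is sufficient.

If the condition fails, replace $G$ by a minimal $p$-subgroup with $d=\dim W^G<0$. Write $W=d+W_1-W_2$ with $W_i^G=0$. The fiber of $T^W\to T^{d+W_1}$ is $M(\A(W_2)\setminus0)\otimes T^W$, which lies in $\cE$ by minimality and Lemma \ref{lem:effective}. It thus suffices to show that realization is not an equivalence for $T^{d+W_1}$. In homological degree $2d$ it is the map
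\[
\Hom(\Lambda(j),T^{W_1})\to\widetilde H_0^G(S^{W_1},\ul{\Z/p}),\qquad j=-d>0.
\]
The target is $\Z/p$, since every orbit in the unit sphere of $W_1$ has cardinality divisible by $p$.

By \eqref{eqn:stab} and the proof of Lemma \ref{lem:uniform}, the source is a colimit of summands of groups $\mathbb H^j_{\mathrm{Nis}}(\Gm^{j+r},C_*F_r)$. Here $F_r$ is the restriction of $\Lambda_{tr,G}(T^{W_1}\wedge\Gm^{\wedge r})$ to schemes with trivial action, and $C_*$ is the Suslin complex. The homology sheaves of $C_*F_r$ lie in degrees $\geq0$ and are homotopy invariant sheaves with transfers. Such sheaves have no higher cohomology on split tori \cite[Lecture 24]{MVW}. So the source is zero.

(2) The fiber of the map in question is $\map(\EGt,T^W)$, so sufficiency follows from Proposition \ref{prop:vanish}(1). If the condition fails, replace $G$ by a minimal nontrivial $p$-subgroup with $d=\dim W^G\geq1$.

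Call a weight $W'$ \emph{admissible} if $\dim(W')^H\leq0$ for all $H$ other than $1$ and $G$. If $W'$ is admissible and $E$ is a representation with $E^G=0$, then $W'-E$ is admissible. Proposition \ref{prop:vanish}(1) for $X=\A(E)\setminus0$ gives
\[
\map(\EGt,T^{W'-E})\simeq\map(\EGt,T^{W'}).
\]
Write $W=d+W_1-W_2$ as before, and let $U$ be as in Lemma \ref{lem:nonzero}. The weight $W$ is admissible by minimality. So is $d-U$, because every proper subgroup is contained in the kernel of a character of order $p$. Comparing both weights with $d-W_2-U$, we find
\[
\map(\EGt,T^W)\simeq\map(\EGt,T^{d-U})\simeq\map(T^U,T^d).
\]
The second equivalence is Proposition \ref{prop:vanish}(2), as $\dim U>d$. The last complex is nonzero by Lemma \ref{lem:nonzero}.

(3) Vanishing for $K=1$ forces $\dim W<0$. When $\dim W<0$, the target in (2) vanishes by Proposition \ref{prop:vanish}(2). So (3) follows from (2).
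\end{proof}

\subsection{Dependence on the field}

We close by showing that Corollary \ref{cor:kunneth} does not extend to all finite groups.

\begin{proposition}\label{prop:fails}
For every prime $p$ there are a finite $p$-group $G$ and a finitely generated field extension $k/\C$ for which the product map
\[
K^M_*(k)/p\otimes H^{\star,\star}_G(\C,\ul{\Z/p})\to H^{\star,\star}_G(k,\ul{\Z/p})
\]
is not surjective.
\end{proposition}

\begin{proof}
By \cite[Corollary 3.1]{Tot} and the examples following it, there are such $G$ and $k$, and an integer $b\geq0$, for which $CH^b(\BG_\C)/p\to CH^b(\BG_k)/p$ is not surjective. Put $W=b+b(\rho-|G|)$. Then $\dim W=b$, and $\dim W^H\leq0$ for $H\neq1$. By Proposition \ref{prop:vanish}(1), the map $H_G^{W_\R,W}(k)\to H_G^{W_\R,W}(\EG_k)$ is an isomorphism.

The Thom class of the bundle on $\BG$ associated with $\rho$ gives a map $M(\EG)\otimes T^\rho\to M(\EG)\otimes T^{|G|}$. It is an equivalence by Mayer--Vietoris; compare \cite[Section 5]{HVO2}. With Lemma \ref{lem:uniform}(2), this gives
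\[
H_G^{W_\R-j,W-j}(\EG,\ul{\Z/p})\cong H^{2b-j,b-j}(\BG,\Z/p),
\]
compatibly with base change. The right side vanishes for $j>0$, since the degree exceeds twice the weight. For $j=0$ it is $CH^b(\BG)/p$. So in degree $(W_\R,W)$ the image of the product map is contained in the image of $CH^b(\BG_\C)/p$, which is a proper subgroup.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AP} K. Allen and L. Piessevaux, \emph{Synthetic equivariant spectra for finite abelian groups and motivic homotopy theory}, arXiv:2510.20197.
\bibitem{Bac} T. Bachmann, \emph{Motivic spectral Mackey functors}, arXiv:2205.13926.
\bibitem{BMS} B. Bhatt, M. Morrow and P. Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019).
\bibitem{CD} D.-C. Cisinski and F. D\'eglise, \emph{\'Etale motives}, Compos. Math. 152 (2016).
\bibitem{Del} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).
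\bibitem{DV1} B. Deng and M. Voineagu, \emph{Bredon motivic cohomology of the real numbers}, arXiv:2404.06697.
\bibitem{DV2} B. Deng and M. Voineagu, \emph{$RO(C_2\times C_2)$-graded cohomology ring of a point and applications}, arXiv:2502.00956.
\bibitem{Dug} D. Dugger, \emph{Coherence for invertible objects and multigraded homotopy rings}, Algebr. Geom. Topol. 14 (2014).
\bibitem{DH} D. Dugger and C. Hazel, \emph{The Bredon equivariant cohomology of a point for cyclic groups}, arXiv:2602.18680.
\bibitem{GH} D. Gepner and J. Heller, \emph{The tom Dieck splitting theorem in equivariant motivic homotopy theory}, J. Inst. Math. Jussieu 22 (2023).
\bibitem{HVO1} J. Heller, M. Voineagu and P. A. {\O}stv{\ae}r, \emph{Equivariant cycles and cancellation for motivic cohomology}, Doc. Math. 20 (2015).
\bibitem{HVO2} J. Heller, M. Voineagu and P. A. {\O}stv{\ae}r, \emph{Topological comparison theorems for Bredon motivic cohomology}, Trans. Amer. Math. Soc. 371 (2019).
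\bibitem{HVO3} J. Heller, M. Voineagu and P. A. {\O}stv{\ae}r, \emph{Bredon motivic cohomology of the complex numbers}, arXiv:2202.12366.
\bibitem{Hoy} M. Hoyois, \emph{The six operations in equivariant motivic homotopy theory}, Adv. Math. 305 (2017).
\bibitem{Lev} M. Levine, \emph{A comparison of motivic and classical stable homotopy theories}, J. Topol. 7 (2014).
\bibitem{LF} P. Lima-Filho, \emph{On the equivariant homotopy of free abelian groups on $G$-spaces and $G$-spectra}, Math. Z. 224 (1997).
\bibitem{MVW} C. Mazza, V. Voevodsky and C. Weibel, \emph{Lecture notes on motivic cohomology}, Clay Math. Monogr. 2, 2006.
\bibitem{Sus} A. Suslin, \emph{Motivic complexes over nonperfect fields}, Ann. K-Theory 2 (2017).
\bibitem{SV} A. Suslin and V. Voevodsky, \emph{Singular homology of abstract algebraic varieties}, Invent. Math. 123 (1996).
\bibitem{Tot} B. Totaro, \emph{The motive of a classifying space}, Geom. Topol. 20 (2016).
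\bibitem{Voe} V. Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. 174 (2011).
\bibitem{Voi} M. Voineagu, \emph{About Bredon motivic cohomology of a field}, arXiv:1808.07680.
\end{thebibliography}

\end{document}
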